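# Bottlenecks in random graphs with arbitrary given degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks are routinely compared with a simple graph drawn uniformly from all graphs with the same degrees. When the degrees are at least three and not too uneven, such a graph is known to be an expander. With large hubs this can fail, because a hub can be joined only once to any other vertex, and the existing estimates of the conductance do not apply.

We determine the order of the conductance for every degree sequence with minimum degree at least three. The answer is an explicit number $\phi$, defined through partial sums of the ordered degrees. No simple graph with these degrees has conductance above $\phi$, and we prove that a uniform one has conductance of order $\phi$ in probability. In particular, the random graph is an expander exactly when some graph with its degrees is one. We also show that the mixing time of the lazy random walk is at least of order $1/\phi$ and at most of order $(\log n)/\phi$. Power laws with tail exponent above one yield expanders, Zipf's law yields conductance of order $1/\log n$, and the smallest possible order is $n^{-1/2}$.

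## 1 Introduction

This paper concerns the bottlenecks of a network whose degrees are prescribed. Bottlenecks are measured by the *conductance*. This is the least ratio between the number of edges leaving a set of vertices and the total degree of that set, over sets that carry at most half of all degree. Graphs whose conductance stays away from zero as they grow are called *expanders*. They allow routing with little congestion, and random walks on them reach equilibrium in logarithmic time. In scale-free networks the degrees range over several orders of magnitude, and it is natural to ask how much of this behaviour the degrees alone decide [9].

The reference model is the uniform simple graph on $n$ vertices with degrees $d_1\ge\dots\ge d_n\ge3$. Write $M$ for the sum of the degrees. Expansion of random regular graphs goes back to Pinsker [18] and Bollobás [6]. Gkantsidis, Mihail and Saberi [9] proved expansion for sparse configuration multigraphs. For simple graphs, Benjamini, Kozma and Wormald [5] proved it when $d_1\le n^{0.02}$; see also [1]. Isaev, McKay and Zhang [10, Theorem 4.3] bounded the isoperimetric constant when $d_1^2\le CM$ and $d_n\ge24+32C$.

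A more recent line of work removes all restrictions on the large degrees. It has settled the existence of a giant component [11], connectivity [2, 4] (extending [8]), and a logarithmic bound on the diameter [2]. Expansion has not been understood in this generality. The closest work is by Addario-Berry, Reed and Yap [3]. For minimum degree three, their conductance estimates give mixing time $O(\log^2M)$ when the $d_1$ largest degrees carry a sufficiently small fraction of $M$. Without that assumption their diameter bound gives $O(M\log M)$. They conjecture a bound that, for these sequences, equals $\max\{1,d_1^2/M\}\log^2M$ up to an arbitrarily slowly growing factor.

Large hubs change the problem because they create negative dependence between the degrees of neighbours [14]. The hubs cannot place all their edges on each other, so they may use up nearly all edges of the smallest vertices. The vertices of intermediate degree are then left to connect among themselves. This produces a bottleneck in *every* simple graph with the given degrees.

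We prove that, up to a constant factor, this is the only obstruction to expansion. It suffices to rank the vertices by degree and to inspect intervals of ranks. This gives the order of the conductance for all sequences with $d_n\ge3$, characterizes those that produce expanders, and determines the mixing time up to a factor $\log n$. One consequence is the mixing bound $(1+d_1/\sqrt M)\log n$, which confirms the conjecture of [3] for minimum degree three with a smaller bound.

We use McKay's switching method [15], and we compare cuts of successive sizes as in [10]. The main new step is deterministic: if a small cut admits few switchings, then some interval of ranks is a bottleneck. A second step controls all cuts at once by grouping vertices of similar degree.

Section 2 defines $\phi$ and states the result on the conductance. Section 3 develops the switching estimates, and Section 4 combines them into an isoperimetric inequality. Random walks are treated in Section 5 and examples in Section 6. Section 7 describes what remains open.

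## 2 Conductance and the degree sequence

### 2.1 Definitions and notations

Throughout, $d_1\ge\dots\ge d_n\ge3$ are the degrees of some simple graph on $V=[n]$. Let $\mathcal G$ be the set of all simple graphs with these degrees, and let $G$ be uniform on $\mathcal G$. For $S\subseteq V$ put
$$
d(S)=\sum_{v\in S}d_v,\qquad M=d(V),\qquad \nu(S)=\min\{d(S),d(S^c)\}.
$$
For $H\in\mathcal G$, let $\partial_H(S)$ be the number of edges between $S$ and $S^c$. We omit $H$ when it is clear. The conductance is
$$
\Phi(H)=\min_{\emptyset\ne S\ne V}\frac{\partial_H(S)}{\nu(S)}.
$$
Write $(k,l]=\{k+1,\dots,l\}$, and define
$$
b(k,l)=2kl+d((l,n])-d([k]),\qquad
\phi=\min\Big\{1,\ \min_{1\le k<l\le n}\frac{b(k,l)}{\nu((k,l])}\Big\}.
\tag{2.1}
$$
The letters $c,C$ denote positive absolute constants, which may change between occurrences.

### 2.2 Bottlenecks that no graph avoids

The number $b(k,l)$ is a variant of the slack in the Erdős–Gallai inequalities [7].

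**Lemma 2.1 (Forced bottlenecks).** *For $H\in\mathcal G$ and $1\le k<l\le n$, we have $\partial_H((k,l])\le b(k,l)$ and $b(k,l)\ge kl$. In particular, $\phi>0$ and $\Phi(H)\le\phi$.*

*Proof.* Put $P=[k]$, $R=(k,l]$ and $Y=(l,n]$, and let $e(\cdot)$ and $e(\cdot,\cdot)$ count edges within and between sets. Then $e(Y,R)\le d(Y)-e(P,Y)$ and $e(P,Y)=d(P)-2e(P)-e(P,R)$. Hence
$$
\partial_H(R)\le d(Y)-d(P)+2e(P)+2e(P,R)\le d(Y)-d(P)+k^2+2k(l-k)\le b(k,l).
$$
A vertex of $P$ has fewer than $l$ neighbours in $[l]$. So $d(P)\le kl+d(Y)$, which is the second inequality. Finally, $\Phi(H)\le1$ always holds. ∎

### 2.3 The conductance of a uniform graph

Our main result is the matching lower bound.

**Theorem 2.2 (Order of the conductance).** *For every degree sequence with $d_n\ge3$ and every $x\ge1$,*
$$
\mathbb P\big(c\phi/x\le\Phi(G)\le\phi\big)\ge1-Ce^{-x}-C/n .
$$

Thus a uniform graph has, up to a constant factor, the largest conductance that its degrees allow. Section 6.3 shows that $c/x$ cannot be replaced by a fixed constant with a failure probability that tends to zero uniformly over degree sequences. Theorem 2.2 is proved in Section 4. Together with Lemma 2.1, it immediately gives the following characterization.

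**Corollary 2.3 (Degree sequences of expanders).** *For each $n$, take a degree sequence on $n$ vertices with minimum degree at least three. Let $\phi_n$ be given by (2.1), and let $G_n$ be the uniform graph. The following are equivalent:*

*(a) $\liminf_n\phi_n>0$;*

*(b) there are simple graphs $H_n$ with these degrees and $\liminf_n\Phi(H_n)>0$;*

*(c) $\lim_{\varepsilon\downarrow0}\limsup_n\mathbb P(\Phi(G_n)<\varepsilon)=0$.*

## 3 Switchings across a cut

In this section the set $S$ is fixed and $T=S^c$. We call $S$ and $T$ the *sides*. For a graph in $\mathcal G$, let $t_v$ be the number of neighbours of $v$ on the opposite side, and put $t(A)=\sum_{v\in A}t_v$. Thus $t(S)=t(T)=\partial(S)$.

### 3.1 Counting switchings

A *switching* is a quadruple $(u,u',v,v')$ with $u,u'\in S$ and $v,v'\in T$, such that $uu',vv'$ are edges and $uv',vu'$ are not. Replacing the first two pairs by the last two gives a graph in $\mathcal G$, and increases $\partial(S)$ by two. Let $N(u,v)$ be the number of switchings with the given $u$ and $v$.

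**Lemma 3.1 (Switching estimates).**

*(a) If $A\subseteq S$ and $B\subseteq T$ are non-empty, and all their vertices have degree at least $D$, then*
$$
\sum_{u\in A,\,v\in B}N(u,v)\ge|A||B|\Big(D-\frac{t(A)}{|A|}-\frac{t(B)}{|B|}\Big)_+^2 .
$$

*(b) Let $\mathcal A_0\subseteq\dots\subseteq\mathcal A_r\subseteq\mathcal G$, and suppose that every switching takes $\mathcal A_i$ into $\mathcal A_{i+1}$ for $i<r$. Let $w\ge0$ be a function on $S\times T$. If all graphs in $\mathcal A_r$ satisfy*
$$
\sum_{u,v}w(u,v)N(u,v)\ge F>0,\qquad \sum_{u,v}w(u,v)t_ut_v\le R,
$$
*then $\mathbb P(G\in\mathcal A_0)\le(R/F)^r$.*

*Proof.* The vertex $u$ has $d_u-t_u$ neighbours in $S$, and at most $t_v$ of them are adjacent to $v$. The same holds with the roles exchanged. So $N(u,v)\ge(D-t_u-t_v)_+^2$, and (a) follows from Jensen's inequality.

A switching is determined by the resulting graph and its two cut edges $uv'$ and $vu'$. For given $u,v$, at most $t_ut_v$ switchings therefore lead to that graph. Double counting gives $F|\mathcal A_i|\le R|\mathcal A_{i+1}|$, which proves (b). ∎

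The next estimate gains a logarithmic factor in the exponent when $A$ is much smaller than $B$. Fix $\kappa=1/160$.

**Lemma 3.2 (Separating vertices of large degree).** *Let $A$ and $B$ lie on opposite sides, with $1\le|A|\le|B|$. Suppose that all their vertices have degree at least $D\ge1/\kappa$. Put $y=D|A|\log\big(e(|A|+|B|)/|A|\big)$. Then*
$$
\mathbb P\big(\partial(S)\le\kappa y,\ t(A)\le\tfrac34D|A|\big)\le e^{-\kappa y/4}.
$$

*Proof.* By symmetry, assume $A\subseteq S$. Write $a=|A|$, $m=|A|+|B|$ and $\lambda=\log(em/a)\ge1$, so that $y=Da\lambda$. Let $r=\lfloor\kappa Da\rfloor\ge\kappa Da/2$ and
$$
\mathcal A_i=\{\partial(S)\le\kappa y+2i,\ t(A)\le\tfrac34Da+2i\}.
$$
On $\mathcal A_r$ we have $\partial(S)\le3\kappa y$ and $t(A)/a\le(\frac34+2\kappa)D$. Also,
$$
t(B)/|B|\le6\kappa D\lambda a/m=6\kappa D\lambda e^{1-\lambda}\le6\kappa D.
$$
Let $w$ be the indicator of $A\times B$. Since $\frac14-8\kappa=\frac15$, Lemma 3.1 applies with $F=amD^2/50$ and $R=9\kappa^2y^2$. As $\lambda^2e^{1-\lambda/2}\le16/e$, we get
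$$
R/F=450\kappa^2\lambda^2e^{1-\lambda}\le e^{-\lambda/2}.
$$
The probability is therefore at most $e^{-\lambda r/2}\le e^{-\kappa y/4}$. ∎

### 3.2 Edge expansion

If sets are measured by their number of vertices, hubs cause no bottlenecks at all.

**Theorem 3.3 (Edge expansion for all degree sequences).** *With probability at least $1-C/n$, every $S\subseteq V$ satisfies $\partial_G(S)\ge c\min\{|S|,|S^c|\}$.*

*Proof.* We may assume that $n$ is large. Fix $S$ with $4\le s=|S|\le n/2$, and put
$$
\sigma=s(n-s)/n\in[s/2,s],\qquad \rho=\sqrt{n/\sigma}\ge2,\qquad L=\lfloor3\sigma\rfloor .
$$
Let $p_i=\mathbb P(\partial(S)=i)$. Apply Lemma 3.1(a) with $A=S$, $B=T$ and $D=3$. A switching is determined by its result and an ordered pair of distinct cut edges, so
$$
(i+2)(i+1)\,p_{i+2}\ge\rho^2(3\sigma-i)_+^2\,p_i .
$$
Hence, with $w_i=\binom Li\rho^i$, the ratio $p_i/w_i$ is non-decreasing along the integers $0\le i\le L$ that have the parity of $d(S)$. This is the only possible parity of $\partial(S)$. By Pascal's rule and $\rho\ge1$, the sum of $w_i$ over these integers is at least $(1+\rho)^{L-1}$. Monotonicity of the ratio now gives
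$$
\mathbb P(\partial(S)\le z)\le(1+\rho)^{1-L}\sum_{i\le z}\binom Li\rho^i,\qquad 0\le z\le L.
\tag{3.1}
$$

Next we count the sets. With $\alpha=s/n$, we have
$$
\frac1n\log\binom ns\le\alpha(1-\alpha)\log\frac1{\alpha(1-\alpha)}+\alpha^2\log\frac1\alpha+(1-\alpha)^2\log\frac1{1-\alpha}.
$$
Since $\log(1/z)\le(1-z)/\sqrt z$ on $(0,1]$, the last two terms sum to at most $\sqrt2\,\alpha(1-\alpha)$. Thus $\binom ns\le(e^{\sqrt2}\rho^2)^\sigma$.

For $0<\eta<1/20$, let $E_s$ be the expected number of sets of size $s$ with $\partial(S)\le\eta\sigma$. Use (3.1), together with $L-1\ge3\sigma-2$ and $\sum_{i\le\eta\sigma}\binom Li\le(3e/\eta)^{\eta\sigma}$. This gives
$$
E_s\le(1+\rho)^2q(\rho)^\sigma,\qquad q(\rho)=\frac{e^{\sqrt2}\rho^2}{(1+\rho)^3}\Big(\frac{3e\rho}{\eta}\Big)^\eta .
$$
The first factor of $q$ is at most $4e^{\sqrt2}/27<0.61$, and also at most $5/\rho$. We can therefore fix $\eta$ so small that $q(\rho)\le\min\{0.7,6\rho^{-0.9}\}$ for all $\rho\ge2$.

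For $20\le s\le\sqrt n$ we have $\rho\ge n^{1/4}$, so $E_s\le n^{1-s/10}$. For $s>\sqrt n$ we have $E_s\le n\,(0.7)^{\sqrt n/2}$. For $4\le s<20$ we have $\eta\sigma<1$ and $L\ge3s-1$, so (3.1) gives $E_s\le n^s\rho^{2-3s}=O(n^{1-s/2})$. Altogether, $\sum_{s\ge4}E_s=O(1/n)$.

If $|S|\le3$, every vertex of $S$ has a neighbour outside $S$. The theorem follows. ∎

### 3.3 Few switchings force a bottleneck

The next result is the place where the formula for $\phi$ arises. It involves no randomness.

**Theorem 3.4 (A cut well below $\phi$ has many switchings).** *Let $H\in\mathcal G$, and let $t\ge1$ be a real number with*
$$
\partial_H(S)\le t\le\phi\,\nu(S)/300.
$$
*Then $H$ admits at least $4t^2$ switchings.*

*Proof.* Suppose not, and put $X=\nu(S)\ge300t$. Each side spans at least $(X-t)/2$ edges. We will find an interval of ranks that contradicts the definition of $\phi$.

*Step 1: thin sides.* Call an edge inside $S$ and an edge inside $T$ *partners* if some switching removes both. Call an edge inside a side *rigid* if it has at most $2t$ partners. There are fewer than $4t^2$ pairs of partners, so all but at most $2t$ edges of each side are rigid. For an edge $e$ inside a side, let $p(e)\le q(e)$ be the values of $t_v$ at its two ends.

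For an integer $k\ge0$, call a side *$k$-thin* if it contains sets $P,Q$ with
$$
|P|\le k,\qquad |Q|\le t/(k+1),
$$
such that all but at most $2t$ of its edges meet $P$ or lie inside $Q$. We claim the following.

> $(*)$ If one side is not $k$-thin, then every rigid edge $e$ of the other side has $p(e)\ge k+1$ or $q(e)>t/(k+1)$.

Indeed, let $e=vv'$ be a rigid edge of $T$, with $t_{v'}=p(e)$ and $t_v=q(e)$. Let $P$ and $Q$ be the sets of neighbours in $S$ of $v'$ and $v$, respectively. An edge of $S$ that avoids $P$ and does not lie inside $Q$ can be labelled $uu'$ with $u\notin P$ and $u'\notin Q$. It is then a partner of $e$, so there are at most $2t$ such edges. If both inequalities in $(*)$ failed, $S$ would be $k$-thin. The argument is symmetric in $S$ and $T$, which proves $(*)$.

On each side, at most $k$ vertices have $t_v>t/(k+1)$, and at most $t/(k+1)$ vertices have $t_v\ge k+1$. Taking these as $P$ and $Q$ in $(*)$ shows that *for every $k$, at least one side is $k$-thin.*

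*Step 2: a range of scales.* Let $\alpha_k=d([\min\{k,n\}])$. Let $\beta_k$ be the largest number of edges of $H$ spanned by at most $t/(k+1)$ vertices. A $k$-thin side spans at most $\alpha_k+\beta_k+2t$ edges. Step 1 therefore gives $\max\{\alpha_k,\beta_k\}>X/10$ for every $k$.

Let $k_1$ be the largest $k\ge0$ with $\alpha_k\le X/10$, and let $k_2$ be the smallest with $\beta_k\le X/10$. Since $\beta_k$ is non-increasing and $\beta_{k_1}>X/10$, we have $k_1<k_2$.

We show that each side is $k$-thin for some $k\in[k_1,k_2]$. Suppose that $S$ is not, and split the rigid edges of $T$ into three groups.

- If $p(e)\le k_1$, then $q(e)>t/(k_1+1)$ by $(*)$. These edges meet a set of at most $k_1$ vertices, so there are at most $\alpha_{k_1}\le X/10$ of them.
- The edges with $p(e)>k_2$ lie inside a set of at most $t/(k_2+1)$ vertices. There are at most $\beta_{k_2}\le X/10$ of them.
- If $k_1<p(e)\le k_2$, then $(*)$ with $k=p(e)$ gives $2p(e)q(e)>t$. Since $H$ is simple, the sum of $2p(e)q(e)$ over the edges of $T$ is at most $t(T)^2\le t^2$. There are at most $t$ such edges.

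So $T$ spans at most $X/5+3t<(X-t)/2$ edges, a contradiction.

It follows that for some $k$ with $k_1\le k<k_2$, one side is $k$-thin and the other is $(k+1)$-thin. Otherwise, by Step 1 and induction, a side that is $k_1$-thin would be thin throughout $[k_1,k_2]$, and the other side would be thin nowhere in this range.

*Step 3: the bottleneck.* For this $k$, put $k'=2k+1$ and $r=\lfloor2t/(k+1)\rfloor$. Combining the two sides gives sets $P,Q\subseteq V$ with $|P|\le k'$ and $|Q|\le r$, such that all but at most $5t$ edges of $H$ meet $P$ or lie inside $Q$.

As $k<k_2$, some set $Z$ with $|Z|\le t/(k+1)$ spans more than $X/10\ge30t$ edges. In particular, $(k+1)^2\le t$. At most $k'|Z|\le2t$ of these edges meet $[k']$, so $d(Z\setminus[k'])\ge X/10$. Hence $l=\min\{n,k'+r\}$ exceeds $k'$. Because the degrees are ordered, $d((k',l])\ge X/10$. Also $d([k'])>X/10$, because $k'>k_1$. Thus
$$
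\nu((k',l])\ge X/10 .
$$

Choose a set $Y$ of $n-l$ vertices outside $P\cup Q$. With at most $5t$ exceptions, every edge meeting $Y$ joins $Y$ to $P$. Therefore
$$
d((l,n])-d([k'])\le d(Y)-d(P)\le10t .
$$
Moreover, $k'l\le k'^2+k'r\le8t$, so $b(k',l)\le26t$. This gives $\phi\le260t/X<\phi$, a contradiction. ∎

## 4 An isoperimetric inequality

We now pass from one cut to all cuts. Fix $K=80/\kappa$ and $D_j=K(5/4)^{j-1}$ for $j\ge1$. Divide the vertices into the *classes*
$$
V_0=\{v:d_v<K\},\qquad V_j=\{v:D_j\le d_v<D_{j+1}\}\quad(j\ge1).
$$
The extent to which $S$ splits the classes is measured by
$$
\mu(S)=\sum_{j\ge0}\min\{d(V_j\cap S),\,d(V_j\setminus S)\}.
$$
Moving one vertex $v$ to the other side changes each of $\partial(S)$, $\nu(S)$ and $\mu(S)$ by at most $d_v$.

**Theorem 4.1 (Isoperimetric inequality).** *Let $x\ge1$. With probability at least $1-Ce^{-x}-C/n$, the graph $G$ is connected and*
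$$
\phi\,\nu(S)+\mu(S)\le C\big(\partial_G(S)+x\big)\qquad\text{for all }S\subseteq V.
\tag{4.1}
$$

In a connected graph, $\partial(S)\ge1$ unless $S$ is $\emptyset$ or $V$. So on this event
$$
\partial_G(S)\ge\delta\big(\phi\,\nu(S)+\mu(S)\big)\quad\text{for all }S\subseteq V,\qquad \delta=c/x\le1.
\tag{4.2}
$$
**Theorem 2.2 follows from (4.2) and Lemma 2.1.** The term $\mu(S)$ will be needed again in Section 5.

The proof of Theorem 4.1 rests on two lemmas about sets that avoid $V_0$. Write
$$
\tau(S)=\frac{\phi\,\nu(S)+\mu(S)}{2000},\qquad n_j=|V_j|,\qquad a_j=\min\{|V_j\cap S|,|V_j\setminus S|\}.
$$

**Lemma 4.2 (A single cut).** *If $S\subseteq V\setminus V_0$, then $\mathbb P(\partial(S)\le\tau(S))\le4^{-\lfloor\tau(S)\rfloor}$.*

*Proof.* Assume $\tau=\tau(S)\ge1$, and put $t=3\tau$. We apply Lemma 3.1(b) with $\mathcal A_i=\{\partial(S)\le\tau+2i\}$ and $r=\lfloor\tau\rfloor$. On $\mathcal A_r$ we have $\partial(S)\le t$.

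If $\phi\nu(S)\ge\mu(S)$, then $t\le\phi\nu(S)/300$. Take $w=1$. Theorem 3.4 allows $F=4t^2$, and we may take $R=t^2$.

Otherwise $\mu(S)\ge300t$. Take $w(u,v)=1/(D_jn_j)$ when $u,v\in V_j$ and $j\ge1$, and $w=0$ on all other pairs. Use Lemma 3.1(a) and the inequality $(D-z)_+^2\ge D^2-2Dz$. They show that class $j$ contributes at least $D_ja_j/2-2t(V_j)$ to $\sum wN$. Since $\mu(S)\le\frac54\sum_{j\ge1}D_ja_j$, we obtain
$$
\sum wN\ge\tfrac25\mu(S)-4t\ge5t .
$$
On the other hand, $t(V_j\setminus S)\le\frac54D_jn_j$, so
$$
\sum w\,t_ut_v\le\tfrac54\sum_{j\ge1}t(V_j\cap S)\le\tfrac54t .
$$
In both cases we can take $R/F=1/4$. ∎

For a non-empty proper subset $S$ of $V$, let $\Delta(S)$ be the smaller of $\max_{v\in S}d_v$ and $\max_{v\notin S}d_v$. Define $h(S)$ as the largest of the following numbers:

- $D_ja_j\log(en_j/a_j)$, for each $j\ge1$ with $a_j\ge1$;
- $\Delta(S)\log(2e)$, provided that $\Delta(S)\ge K$.

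Put $h(S)=0$ if there are no such numbers.

**Lemma 4.3 (Number of cuts).** *For $y>0$, at most $2e^{\kappa y/8}$ sets $S\subseteq V\setminus V_0$ have $h(S)\le y$.*

*Proof.* All classes $V_j$ with $j\ge1$ and $D_j>y$ must lie on one common side, which gives two choices.

For a class with $D_j\le y$, choose the side of its larger part in $2\le e^{y/D_j}$ ways. Its smaller part is empty or has a size $a$ with $a\log(en_j/a)\le y/D_j$. Since $\sum_{i\le a}\binom{n_j}i\le(en_j/a)^a$, this part can be chosen in at most $e^{y/D_j}$ ways.

Multiply these bounds, and use $\sum_{j\ge1}2/D_j=10/K=\kappa/8$. ∎

*Proof of Theorem 4.1.* Call $S\subseteq V\setminus V_0$ *bad* if
$$
\tau(S)\ge8x,\qquad \partial(S)\le\tau(S),\qquad t_v\le\tfrac35d_v\ \text{ for all }v\notin V_0 .
$$
Fix $S\subseteq V\setminus V_0$ with $\tau(S)\ge8x$, and put $z(S)=\max\{\tau(S),\kappa h(S)\}$. We claim that
$$
\mathbb P(S\text{ is bad})\le4e^{-z(S)/4}.
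\tag{4.3}
$$
If $z(S)=\tau(S)$, this follows from Lemma 4.2. Otherwise a bad set has $\partial(S)\le\kappa h(S)$, and we apply Lemma 3.2 with $y=h(S)$. There are two cases.

- Suppose that $h(S)$ comes from a class $V_j$. Let $A$ and $B$ be its smaller and larger parts, and let $D=D_j$. Badness gives $t(A)\le\frac35D_{j+1}|A|=\frac34D|A|$.
- Suppose that $h(S)=\Delta(S)\log(2e)$. Let $A$ and $B$ each consist of one vertex of largest degree on its side, and let $D=\Delta(S)$. Badness gives $t(A)\le\kappa D\log(2e)\le\frac34D$.

This proves (4.3). By Lemma 4.3, at most $2e^{(i+1)/8}$ sets have $z(S)\in[i,i+1)$. The probability that a bad set exists is thus at most
$$
\sum_{i\ge\lfloor8x\rfloor}8e^{(i+1)/8-i/4}\le Ce^{-x}.
$$

Assume now that no set is bad and that the conclusion of Theorem 3.3 holds. In particular, $G$ is connected. Let $S$ minimize $\partial(S)-\tau(S)$ among the subsets of $V\setminus V_0$. Moving a vertex $v\notin V_0$ to the other side adds $d_v-2t_v$ to $\partial(S)$, and changes $\tau(S)$ by at most $d_v/1000$. Minimality forces $t_v\le\frac35d_v$. If the minimum were below $-8x$, then $S$ would be bad. Hence
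$$
\tau(S')\le\partial(S')+8x\qquad\text{for all }S'\subseteq V\setminus V_0 .
$$

Finally, let $S$ be arbitrary. Both sides of (4.1) are unchanged by taking complements, so assume $|S|\le n/2$. Theorem 3.3 gives $d(S\cap V_0)\le K|S|\le C\partial(S)$. With $S'=S\setminus V_0$, we conclude that
$$
\tau(S)\le\tau(S')+d(S\cap V_0)\le\partial(S)+2d(S\cap V_0)+8x\le C\partial(S)+8x. \qquad ∎
$$

## 5 Application to random walks

The lazy random walk stays in place with probability $1/2$, and otherwise moves to a uniform neighbour. Let $t_{\rm mix}(H)$ be the first time at which its law is within total variation distance $1/4$ of the stationary law $\pi$, from every starting vertex. Set $t_{\rm mix}(H)=\infty$ if $H$ is disconnected.

Theorem 2.2 and Cheeger's inequality give an upper bound of order $\phi^{-2}\log n$. The term $\mu(S)$ in (4.2) removes the square.

**Theorem 5.1 (Mixing time).** *Every $H\in\mathcal G$ has $t_{\rm mix}(H)\ge1/(2\phi)$. For every $x\ge1$,*
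$$
\mathbb P\Big(t_{\rm mix}(G)\le\frac{Cx^2\log n}{\phi}\Big)\ge1-Ce^{-x}-C/n .
$$

Neither order can be improved in terms of $\phi$ and $n$ alone. Complete graphs and cubic graphs both have $\phi\asymp1$ (see Section 6.1). The former mix in bounded time, while the latter need time at least of order $\log n$.

We use two known facts. The first is the bottleneck bound $t_{\rm mix}(H)\ge1/(2\Phi(H))$ [13, Chapter 7]. The second is due to Peres and Sousi [17] and to Oliveira [16]. For every finite irreducible reversible chain, the mixing time of its lazy version is at most
$$
C\max_{v,\ A:\,\pi(A)\ge1/4}\mathbb E_v[T_A],
\tag{5.1}
$$
where $T_A$ is the hitting time of $A$. The weighting of level sets below is adapted from the proof of the improved Cheeger inequality of Kwok, Lau, Lee, Oveis Gharan and Trevisan [12].

*Proof.* The lower bound follows from the first fact and Lemma 2.1. For the upper bound, assume that $G$ is connected and satisfies (4.2). Fix $A$ with $d(A)\ge M/4$, and $v\notin A$.

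Let $d_ug(u)$ be the expected number of visits to $u$ before $T_A$ by the simple random walk started at $v$. Then $g$ vanishes on $A$, is largest at $v$, and satisfies
$$
\sum_{w\sim u}(g(u)-g(w))=\mathbb 1_{\{u=v\}}\qquad(u\notin A).
$$
With $S_\theta=\{u:g(u)>\theta\}$, we have
$$
\mathbb E_v[T_A]=\int_0^{g(v)}d(S_\theta)\,d\theta .
$$
For each non-empty class $V_j$, choose a median $m_j$ of $g$ on $V_j$, with vertices weighted by degree. Split $(0,g(v))$ at these medians and at the points where $\lfloor\log_2d(S_\theta)\rfloor$ changes. This gives $O(\log n)$ open intervals. We show that each contributes at most $96/(\delta^2\phi)$ to the integral. By (5.1), this proves the theorem.

Let $(\alpha,\alpha+\ell)$ be one such interval. On it, $y\le d(S_\theta)<2y$ for some $y$. Since $S_\theta$ avoids $A$, also $\nu(S_\theta)\ge y/3$. Put $f=\min\{(g-\alpha)_+,\ell\}$. Summation by parts over the edges $uw$ gives
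$$
\sum_{uw}(f(u)-f(w))^2\le\sum_{uw}(f(u)-f(w))(g(u)-g(w))=f(v)=\ell .
\tag{5.2}
$$
Let $\omega(\theta)=\min\{\theta,\ell-\theta\}$, and define
$$
I=\int_0^\ell\omega(\theta)\,\partial(S_{\alpha+\theta})\,d\theta,\qquad J=\sum_ud_u\,\omega(f(u))^2 .
$$
An edge $uw$ contributes at most $|f(u)-f(w)|\big(\omega(f(u))+|f(u)-f(w)|\big)$ to $I$. By (5.2) and the Cauchy–Schwarz inequality,
$$
I\le\sqrt{\ell J}+\ell .
\tag{5.3}
$$

No median lies in the interval. If $m_j\le\alpha$, then $V_j\cap S_{\alpha+\theta}$ has at most half the total degree of $V_j$ for all $0<\theta<\ell$. If $m_j\ge\alpha+\ell$, the same holds for $V_j\setminus S_{\alpha+\theta}$. So a vertex $u\in V_j$ contributes
$$
d_u\int_0^{f(u)}\omega\qquad\text{or}\qquad d_u\int_{f(u)}^\ell\omega
$$
to $\int_0^\ell\omega(\theta)\mu(S_{\alpha+\theta})\,d\theta$. Both quantities are at least $d_u\omega(f(u))^2/2$. Hence (4.2) gives $I\ge\delta J/2$. Inserting this in (5.3) yields $I\le I/2+\ell/\delta+\ell$, so $I\le4\ell/\delta$.

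The other term in (4.2) gives $I\ge\delta\phi\,y\ell^2/12$. Therefore $2y\ell\le96/(\delta^2\phi)$, as required. ∎

## 6 Examples of degree sequences

We write $X_n=O_{\mathbb P}(a_n)$ if $\limsup_n\mathbb P(X_n>xa_n)\to0$ as $x\to\infty$.

### 6.1 The effect of the largest degree

**Theorem 6.1 (Bounds in terms of $d_1$).** *Every sequence with $d_n\ge3$ has $1/\phi\le2+4d_1/\sqrt M$. Consequently,*
$$
1/\Phi(G)=O_{\mathbb P}\big(1+d_1/\sqrt M\big),\qquad t_{\rm mix}(G)=O_{\mathbb P}\big((1+d_1/\sqrt M)\log n\big).
$$

Since $d_1/\sqrt M\le\sqrt n$, the conductance is always at least of order $n^{-1/2}$ in probability. The mixing bound implies the case $d_n\ge3$ of [3, Conjecture 1].

*Proof.* Fix $k<l$, and write $b=b(k,l)$ and $R=(k,l]$. If $b\ge M/4$, then $\nu(R)\le2b$. Assume therefore that $b<M/4$, and put $y=l^2$ and $z=2kd_1$.

The inequality $d([l])\le l^2+d((l,n])$ gives $d(R)\le b+y$. The definition of $b$ gives $d(R^c)\le b+z$. Adding these shows that $\max\{y,z\}\ge M/4$. By Lemma 2.1,
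$$
\min\{y,z\}\sqrt{\max\{y,z\}}\le z\sqrt y=2kl\,d_1\le2b\,d_1 .
$$
Thus $\nu(R)\le b+\min\{y,z\}\le b(1+4d_1/\sqrt M)$. Now apply Theorems 2.2 and 5.1. ∎

The bound on $1/\phi$ is sharp for every order of $d_1/\sqrt M$ between $1$ and $\sqrt n$. For $\sqrt n\le q\le n/2$, take three vertices of degree $n-1$, then $q$ vertices of degree $q+2$, and give all other vertices degree $3$. Then
$$
M\asymp q^2,\qquad b(3,q+3)=3q+12,\qquad \nu((3,q+3])\ge n,
$$
so $1/\phi\asymp n/q\asymp d_1/\sqrt M$. For $q=\lceil\sqrt n\rceil$, the graph has bounded average degree and diameter two, yet its mixing time is at least $c\sqrt n$.

### 6.2 Power-law degrees

Suppose that $d_i\asymp(n/i)^{1/\gamma}$ for a fixed tail exponent $\gamma>1$. Then $M=O(n)$, and the $\lfloor\sqrt n\rfloor$ largest degrees have sum $o(n)$. If $kl\ge n/2$, then $b(k,l)\ge n/2$ by Lemma 2.1. Otherwise $l<n/2$ and $k<\sqrt n$, so $b(k,l)\ge3n/2-o(n)$. Hence $\phi\asymp1$, and the equivalent statements of Corollary 2.3 hold.

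Zipf's law, which is the case $\gamma=1$, behaves differently. Take any graphical sequence with $d_n\ge3$ and $d_i=an/i+O(1)$, where $0<a<1$ is fixed. Then
$$
M=an\log n+O(n),\qquad b(k,l)=2kl+an\log\frac n{kl}+O(n).
$$
The choice $k=\lfloor n^{1/4}\rfloor$, $l=\lfloor n^{3/4}\rfloor$ gives $b(k,l)=O(n)$ and $\nu((k,l])\asymp n\log n$.

Conversely, fix a small $\varepsilon>0$. If $kl\le\varepsilon n$, the formula gives $b(k,l)\ge n$. If $kl>\varepsilon n$, Lemma 2.1 gives $b(k,l)\ge\varepsilon n$. So $\phi\asymp1/\log n$, and no family of simple graphs with these degrees is a family of expanders.

### 6.3 Cuts of bounded size

By (4.1), the factor $x$ in Theorem 2.2 is due only to cuts with fewer than $x$ edges. Such cuts do matter. Fix $q\ge3$ and let $n$ be large. Take three vertices of degree $n-1$, then $q$ of degree $q+2$, then $2q^2$ of degree $4$, and the rest of degree $3$.

Deleting the three hubs leaves isolated vertices and a random graph whose law does not depend on $n$. With a positive probability that depends only on $q$, the $q$ vertices of degree $q+2$ form a clique. In that case $\Phi(G)\le3/(q+2)$.

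Nevertheless, $\phi\ge1/7$. If $k\le2$ or $l\ge n/2$, then $b(k,l)\ge n/2$, while $M\le7n$. In the remaining cases $\nu((k,l])\le4l+q^2$. For $l\ge q^2/2$ it then suffices that $b(k,l)\ge3l$. For $l<q^2/2$, direct substitution gives $b(k,l)\ge2(k-2)(l-2)+q^2\ge q^2$.

## 7 Discussion

We have shown that, for minimum degree at least three, one computation with the ordered degrees gives the order of both the typical and the best possible conductance. The same number gives the mixing time up to a factor $\log n$. No convergence of the degree distribution, moment condition or bound on the largest degree is needed.

Two questions remain. First, we have not determined the exact order of the spectral gap or of the mixing time. When many intervals of ranks are comparable bottlenecks, as for Zipf's law, their effects may add up, and a single minimum as in (2.1) does not record this. Second, we have not treated vertices of degree one or two. They create pendant trees and long paths, so a formula for the conductance of the giant component would need further terms.

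## References

[1] M. Abdullah, C. Cooper and A. Frieze. Cover time of a random graph with given degree sequence. *Discrete Math.* 312 (2012).

[2] L. Addario-Berry and G. Crudele. Universal diameter bounds for random graphs with given degrees. arXiv:2507.10759.

[3] L. Addario-Berry, B. Reed and C. Yap. Diameters and mixing times for giant components of random graphs with given degrees. arXiv:2605.16511.

[4] L. Addario-Berry, B. Reed and D. C. Yuan. What is the probability that a random graph with a given degree sequence is connected? arXiv:2604.25725.

[5] I. Benjamini, G. Kozma and N. Wormald. The mixing time of the giant component of a random graph. *Random Structures Algorithms* 45 (2014).

[6] B. Bollobás. The isoperimetric number of random regular graphs. *European J. Combin.* 9 (1988).

[7] P. Erdős and T. Gallai. Graphs with prescribed degrees of vertices (in Hungarian). *Mat. Lapok* 11 (1960).

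[8] P. Gao and Y. Ohapkin. Subgraph probability of random graphs with specified degrees and applications to chromatic number and connectivity. *Random Structures Algorithms* 62 (2023).

[9] C. Gkantsidis, M. Mihail and A. Saberi. Conductance and congestion in power law graphs. *Proc. ACM SIGMETRICS* (2003).

[10] M. Isaev, B. D. McKay and R.-R. Zhang. Correlation between residual entropy and spanning tree entropy of ice-type models on graphs. arXiv:2409.04989.

[11] F. Joos, G. Perarnau, D. Rautenbach and B. Reed. How to determine if a random graph with a fixed degree sequence has a giant component. *Probab. Theory Related Fields* 170 (2018).

[12] T. C. Kwok, L. C. Lau, Y. T. Lee, S. Oveis Gharan and L. Trevisan. Improved Cheeger's inequality: analysis of spectral partitioning algorithms through higher order spectral gap. *Proc. STOC* (2013).

[13] D. A. Levin and Y. Peres. *Markov Chains and Mixing Times*, 2nd edition. American Mathematical Society, 2017.

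[14] S. Maslov, K. Sneppen and A. Zaliznyak. Detection of topological patterns in complex networks: correlation profile of the Internet. *Physica A* 333 (2004).

[15] B. D. McKay. Subgraphs of random graphs with specified degrees. *Congr. Numer.* 33 (1981).

[16] R. I. Oliveira. Mixing and hitting times for finite Markov chains. *Electron. J. Probab.* 17 (2012).

[17] Y. Peres and P. Sousi. Mixing times are hitting times of large sets. *J. Theoret. Probab.* 28 (2015).

[18] M. S. Pinsker. On the complexity of a concentrator. *Proc. 7th International Teletraffic Congress* (1973).
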